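\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Proof}{\noindent\textbf{Proof: }}

\begin{document}

\title{The Born rule without branching indifference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I remove both indifference axioms from Wallace's decision-theoretic proof of the Born rule. His other four rationality axioms force an agent whose concerns extend over infinitely many events to maximise a sum over branches of utility times $|\mbox{amplitude}|^p$, for a single exponent $p>0$. Every continuous rule of this form satisfies those axioms. The exponent is $2$ provided that some difference in value recurs in infinitely many orthogonal events, and some difference in value survives arbitrarily fine branching. The second condition is automatic if the branching structure has no finest grain. For agents who care only which reward an unbranched state delivers, branching indifference thus becomes a theorem. I give the argument informally, then formally, and end with the rival strategies which show that neither condition can be omitted.
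\end{abstract}

\section{Introduction}

\begin{quote}
We conclude the axioms are not reasonable enough to be taken as mandates of rationality in Everettian Quantum Mechanics. (Mandolesi 2019)
\end{quote}

Deutsch (1999) argued that a rational agent in an Everettian universe must treat mod-squared amplitudes as probabilities. Wallace (2009, 2012) turned the argument into a representation theorem resting on six axioms of rationality. Four of them (ordering, diachronic consistency, state supervenience and solution continuity) concern how preferences hang together. The other two say what the agent must not care about. \emph{Macrostate indifference} forbids her to care about microscopic detail. \emph{Branching indifference} forbids her to care, even slightly, how a branch splits, so long as its reward is unchanged.

Branching indifference is the step that makes one branch interchangeable with several, and it is a natural target. Dizadji-Bahmani (2015) rejects it outright; see also Kent (2010) and Mandolesi (2019). This raises two questions. Which strategies are open to an agent who gives it up? And how little must be added to bring her back to the Born rule? My answers are as follows.
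\begin{description}
\item[Classification:] With neither indifference axiom, an agent whose concerns extend over infinitely many events values a state $\sum_i a_i\varphi_i$, with normalised branches $\varphi_i$, at
\begin{equation}\label{eq:intro}
\sum_i |a_i|^p\,u(\varphi_i)
\end{equation}
for one exponent $p>0$. The coefficients $|a_i|^p$ are not normalised. Conversely, every continuous rule of this form obeys the four remaining axioms.
\item[Born rule:] Two non-degeneracy conditions force $p=2$. Each asserts only that certain better and worse outcomes exist, and neither demands indifference to anything.
\end{description}
It also turns out that branching indifference is independent of the other axioms, and that in their presence two of its instances entail all the rest.

The closest earlier treatment is Mandolesi's (2018) corrected and reorganised version of Wallace's proof, which retains branching indifference. Ara\'ujo (2019) obtains $p$-th power rules by changing the dynamics so that it preserves a $p$-norm; here the dynamics stays unitary. Arguments in the tradition of Everett (1957), most recently Lela (2026), start from a numerical weight which adds under refinement, and Zhang (2026) argues that some additivity assumption is indispensable. Here the premises are ordinal, and both the numbers and their additivity are derived. The classical antecedents are described in section~\ref{s:preamble}.

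I do not defend the four axioms that remain, against Albert (2010) or Jansson (2016) for example. Nor do I address the doubts of Adlam and Barandes (2026) about whether any such theorem could give Everettians what they need. Like Wallace, I idealise decoherence as exact.

Sections~\ref{s:informal} and~\ref{s:sketch} explain the axioms and the argument. Sections~\ref{s:axioms} and~\ref{s:proof} give the formal versions, and can be read on their own. Section~\ref{s:rivals} examines the alternatives to the Born rule.

\section{Preamble: when the form of a gamble matters}\label{s:preamble}

In ordinary decision theory, a gamble which pays the same prize however the coin lands is worth exactly that prize. Branching indifference is the Everettian counterpart of this principle. But the split and unsplit states are physically different, so there is something for an agent to have a view about.

Classical theorists have studied what happens when the principle is dropped. Meginniss (1976) found rules which weight utilities by a power of the probabilities, or add an entropy to the expected utility. Luce, Ng, Marley and Acz\'el (2008) developed the idea, and Rommeswinkel (2019) derived such rules from ordinal axioms on mixtures. The shape of (\ref{eq:intro}) is anticipated in this literature.

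Those results cannot simply be applied here. A classical prize can be mixed with any other, including itself. Quantum states combine as branches only when they occupy orthogonal events, and without an indifference axiom we cannot assume that a state has an equally good copy anywhere else. The classical theories also leave the exponent free and permit the entropy term. In Hilbert space, as we will see, continuity eliminates the entropy, and the exponent is fixed by two qualitative features of the agent's preferences.

\section{The decision problem and the demands on the agent}\label{s:informal}

The setting is Wallace's. Decoherence supplies a Boolean algebra of subspaces, the \emph{events}. The agent starts in a known state within a \emph{macrostate}, and ranks \emph{acts}, which are isometries. I do not assume that there is any list of rewards.

As for which acts she can contemplate, I assume that she can split a branch in two with any weights, that she can steer the two branches to any states in orthogonal events, and that slight variants of an act are also acts. The steering assumption, \emph{preparation}, replaces Wallace's erasure and reward availability. Section~\ref{s:axioms} explains how it is related to his axioms.

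The rationality axioms say that her ranking is a weak order, that it respects the unanimous preferences of her successors, that it depends only on the resulting state, and that strict preferences survive small perturbations.

Savage (1972) needs a postulate that the agent prefers something to something else. I need conditions of the same existential kind:
\begin{description}
\item[Breadth:] There are infinitely many mutually orthogonal events within each of which she has some strict preference.
\item[Repeatability:] More strongly, there is one gap in value which is spanned within each of these events.
\item[Durability:] There is one gap in value which is spanned by states whose branches all have weights as small as we like.
\end{description}
An agent who prefers health to illness has repeatable stakes if the preference holds up whatever number is written on a distant blackboard. She has durable stakes if it holds up however finely her future is divided.

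\begin{description}
\item[Skeptic:] Isn't durability just branching indifference under another name?
\item[Author:] Taken by itself, it lets her pay to avoid branching, pay different amounts in different circumstances, and lose nearly all interest in a reward once it has been split enough. It asks only that \emph{some} contrast never be wholly washed out. That she then cannot care about branching at all is what has to be proved.
\item[Skeptic:] Then the exponent $2$ must be hiding in your continuity axiom, which uses the Hilbert norm.
\item[Author:] Rules with $p=4$, and with $p=1$, satisfy that axiom too.
\end{description}

\section{A classification theorem}\label{s:sketch}

Diachronic consistency says that the ranking of what happens in one branch is independent of what happens in the others. By a theorem of Debreu, such a ranking is additive for any fixed amplitudes. Most of the work lies in showing that the additive scales for different amplitudes and different events are a single scale $v$. Once that is done, a two-branch state has value
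\[
v(a\varphi+b\chi)=m(a)\,v(\varphi)+m(b)\,v(\chi)+c(a),
\]
where $c(a)$ is a premium on the split itself. A branch of amplitude $a$ inside a branch of amplitude $a'$ has amplitude $aa'$, so $m$ is multiplicative and $m(a)=a^p$.

If $p\neq2$, the premium can be absorbed into the choice of zero for $v$. If $p=2$, then $n$ rounds of splitting earn $n$ premiums. All those rounds could take place inside a branch of tiny amplitude, so continuity forces the premium to vanish. This gives (\ref{eq:intro}), with bounded utilities.

Finally, an equal superposition of $N$ branches of utility $u$ is worth $N^{1-p/2}u$. If $p<2$, a repeatable gap in value could be amplified without limit. If $p>2$, fine branching would drive every value to zero. Only $p=2$ is left.

\section{Formal statement of the axioms}\label{s:axioms}

A \emph{quantum decision problem} consists of:
\begin{itemize}
\item A separable complex Hilbert space $\mc H$. A \emph{state} is a unit vector. I write $S_E$ for the set of states in a subspace $E$, and $S=S_{\mc H}$.
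\item A complete Boolean algebra $\mc E\neq\{0,\mc H\}$ of closed subspaces, the \emph{events}, whose projectors $\Pi_E$ commute. The \emph{weight} of $E$ in a state $\varphi$ is $\|\Pi_E\varphi\|^2$. A \emph{partition} of $E$ is a family of mutually orthogonal nonzero events whose disjunction is $E$; it is necessarily countable.
\item A set of nonzero events, the \emph{macrostates}, such that every event has a partition into macrostates.
\item For each event $E$, a set of linear isometries $E\to\mc H$, the \emph{acts available at $E$}. If there are any, $E$ is \emph{available}. The smallest event containing the range of $U$ is $\mc O_U$. If $U$ is available at $E$, I require that its restrictions to subevents be available (\emph{restriction}), that $\mc O_U$ be available (\emph{continuation}), and that $VU$ be available at $E$ whenever $V$ is available at $\mc O_U$ (\emph{composition}).
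\end{itemize}
The \emph{support} $\supp x$ of a vector is the smallest event containing it. Two vectors are \emph{separated} if their supports are orthogonal. For real $a\in(0,1)$, I write $\bar a=\sqrt{1-a^2}$. A nonzero event is \emph{atomless} if each of its nonzero subevents has a proper nonzero subevent.

I will use three elementary facts.
\begin{itemize}
\item[(F1)] Every event $E$ is the support of a vector. (Take a maximal family of pairwise separated states in $E$, and sum it with coefficients $2^{-n}$.)
\item[(F2)] For any states $\varphi,\varphi'$ there is a unitary $W$ with $W\varphi=\varphi'$ and $\|W-1\|=\|\varphi'-\varphi\|$. (Use an element of $SU(2)$ on a plane containing both.)
\item[(F3)] Given finitely many states and $\delta>0$, an atomless event has a finite partition whose members have weight below $\delta$ in all those states. (The sum of the weights is a finite non-atomic measure on its subevents.)
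\end{itemize}

The richness axioms are:
\begin{description}
\item[Two-way branching:] For each $a\in(0,1)$ there are a macrostate $M$, a state $\psi\in M$, an act $U$ available at $M$, and a partition $\{M_1,M_2\}$ of $\mc O_U$ into macrostates, with $\|\Pi_{M_1}U\psi\|=a$.
\item[Preparation:] If $M$ is an available macrostate, $\psi\in S_M$ and $\varphi\in S$, then some act available at $M$ takes $\psi$ to $\varphi$. If $M_1,M_2$ are orthogonal macrostates with $M_1\vee M_2$ available, $\psi_i\in S_{M_i}$, and $\varphi_1,\varphi_2$ are separated states, then some act available at $M_1\vee M_2$ takes each $\psi_i$ to $\varphi_i$.
\item[Problem continuity at macrostates:] The acts available at a macrostate $M$ form an open set, in operator norm, of isometries $M\to\mc H$.
\end{description}

A \emph{solution} assigns to each available macrostate $M$ and nonzero $\psi\in M$ a relation $\succ^\psi$ on the acts available at $M$, depending only on the ray through $\psi$. The relations $\sim^\psi$ and $\succeq^\psi$ are defined from it as usual. Following Wallace, an event $N$ is \emph{null} for $\psi$ and $U$ if $VU\sim^\psi V'U$ whenever $V,V'$ are available at $\mc O_U$ and agree on the complement of $N$. The rationality axioms are:
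\begin{description}
\item[Ordering:] Each $\succeq^\psi$ is a weak order (complete and transitive), with strict part $\succ^\psi$.
\item[State supervenience:] If $\psi,\psi'$ are states, $U\psi=U'\psi'$ and $V\psi=V'\psi'$, then $U\succ^\psi V$ iff $U'\succ^{\psi'}V'$.
\item[Diachronic consistency:] Let $U$ be available at a macrostate containing the state $\psi$, and let $V,V'$ be available at $\mc O_U$. Let $\mc P$ partition $\mc O_U$ into macrostates, and put $x_N=\Pi_NU\psi$ for $N\in\mc P$. Suppose that the vectors $Vx_N$ are pairwise separated, and likewise the $V'x_N$.
\begin{enumerate}
\item[(i)] If $V|_N\succeq^{x_N}V'|_N$ for every non-null $N\in\mc P$, then $VU\succeq^\psi V'U$.
\item[(ii)] If one of these preferences is moreover strict, then $VU\succ^\psi V'U$.
\end{enumerate}
\item[Solution continuity:] If $U\succ^\psi V$, then $U'\succ^\psi V'$ for all available $U',V'$ sufficiently close to $U,V$ in operator norm.
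\end{description}
These are Wallace's axioms, except that diachronic consistency is imposed only when the branches do not recohere. He secures that for all acts by an \emph{irreversibility} condition, under which acts send orthogonal events into orthogonal events. Events of weight zero are null by state supervenience, so the relations $\succeq^{x_N}$ above are defined. The derivations below use only two-element partitions, and nothing about which events of positive weight are null.

Write $\varphi\succ\chi$ if $U\succ^\psi V$ for some state $\psi$ and acts with $U\psi=\varphi$, $V\psi=\chi$. The Reduction Lemma will show that this defines a weak order $\succeq$ on $S$. An event is \emph{live} if it contains states $\varphi\succ\chi$. A state is \emph{$\varepsilon$-fine} if every member of some partition of $\mc H$ has weight below $\varepsilon$ in it. The non-degeneracy conditions are:
\begin{description}
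\item[Breadth:] There are infinitely many mutually orthogonal live events.
\item[Repeatability:] There are states $\alpha\succ\beta$, and infinitely many mutually orthogonal events each containing states $\varphi\succeq\alpha$ and $\chi\preceq\beta$.
\item[Durability:] There are states $\alpha\succ\beta$ such that, for every $\varepsilon>0$, there are $\varepsilon$-fine states $\varphi\succeq\alpha$ and $\chi\preceq\beta$.
\end{description}

Preparation may look like a new assumption, but it follows from Wallace's own. He requires \emph{indolence} (the identity is available at every available event), and problem continuity at all events.

\begin{description}
\item[Availability Lemma:] Suppose that some nonzero event is available, and that indolence and problem continuity hold at all events. Then the restriction of every unitary on $\mc H$ to every event is available, and the three richness axioms hold.
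\end{description}
\Proof Let $\psi$ be a state in an available event $E$. By (F1), choose $\eta$ with support $(\supp\psi)^\perp$. Then $\psi+\varepsilon\eta$ has support $\mc H$. For small $\varepsilon>0$, (F2) and problem continuity give an act $U$ near the identity on $E$ with $\mc O_U=\mc H$. So $\mc H$ is available, and hence so are all unitaries near the identity. Every unitary is $e^{iA}=(e^{iA/n})^n$ for a bounded self-adjoint $A$, so composition and restriction give the first claim.

Preparation follows, since unitaries act transitively on orthonormal pairs. For two-way branching, take orthogonal macrostates $M_1,M_2$ and states $\psi_i$ with support $M_i$. Restrict to $M_1$ a unitary which preserves $M_1\vee M_2$ and takes $\psi_1$ to $a\psi_1+\bar a\psi_2$. $\Box$

\medskip
A unitary which mixes two orthogonal events violates irreversibility, so Wallace's conditions on acts cannot all be kept as stated. (Mandolesi 2019 discusses tensions among the axioms at length.) The richness axioms above are compatible with either of the obvious repairs:
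\begin{description}
\item[The unrestricted model:] $\mc E$ and the macrostates are arbitrary, and every isometry is available. Problem continuity holds at all events, and irreversibility is given up.
\item[The irreversible model:] The macrostates are infinitely many atoms of $\mc E$, all of the same dimension. The acts are the isometries which send distinct atoms into orthogonal events. Irreversibility holds, and problem continuity is kept at macrostates. Preparation holds because every nonzero event is large enough to receive an atom.
\end{description}
Someone who adopts the second repair in general must assume preparation separately, since the Availability Lemma no longer supplies it.

\section{Formal statement and proof of the theorems}\label{s:proof}

Throughout this section the problem satisfies the three richness axioms, and the solution satisfies the four rationality axioms.

\begin{description}
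\item[Reduction Lemma:] The relation $\succeq$ is a weak order on $S$, and for states $\psi$ we have $U\succ^\psi V$ iff $U\psi\succ V\psi$. Furthermore:
\begin{enumerate}
\item[(a)] The set $\{(\varphi,\chi):\varphi\succ\chi\}$ is open in $S\times S$.
\item[(b)] $\lambda\varphi\sim\varphi$ whenever $|\lambda|=1$.
\item[(c)] Each $a\in(0,1)$ is effective or idle. Here $a$ is \emph{effective} if, for all states $\varphi,\varphi'$ separated from a state $\chi$,
\begin{equation}\label{eq:sep}
\varphi\succeq\varphi'\quad\Longleftrightarrow\quad a\varphi+\bar a\chi\succeq a\varphi'+\bar a\chi;
\end{equation}
and \emph{idle} if $a\varphi+\bar a\chi\sim a\varphi'+\bar a\chi$ for all such states.
\end{enumerate}
\end{description}
\Proof Fix a state $\psi$ in an available macrostate. By preparation, every state has the form $U\psi$. By state supervenience, whether $U\succ^\psi V$ depends only on the two resulting states, and not on the macrostate or on $\psi$. Ordering then gives the first sentence.

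(a) Let $U\psi\succ V\psi$. By (F2), every state near $U\psi$ is $WU\psi$ for an isometry $WU$ near $U$, and similarly for $V$. Apply the two continuity axioms.

(b) Since $\succ^\psi$ and $\succ^{\lambda\psi}$ coincide, $\varphi\succ\chi$ iff $\lambda\varphi\succ\lambda\chi$. If $\lambda$ is a root of unity, a strict preference between $\varphi$ and $\lambda\varphi$ would therefore generate a cycle. Roots of unity are dense, so (a) gives the general case.

(c) Take $U,\psi,M_1,M_2$ from two-way branching, with $U\psi=a\psi_1+\bar a\psi_2$ and $\psi_i\in S_{M_i}$. Given $\varphi,\varphi',\chi$, preparation supplies acts $V,V'$ at $\mc O_U$ with
\[
V\psi_1=\varphi,\qquad V'\psi_1=\varphi',\qquad V\psi_2=V'\psi_2=\chi .
\]
Both keep the branches separated, and the successor in $M_2$ is indifferent between them. If $M_1$ is null, clause (i) of diachronic consistency applies in both directions, so $a$ is idle. Otherwise clauses (i) and (ii) give (\ref{eq:sep}). $\Box$

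\medskip
In either case of (c), replacing a branch by an equivalent one, still separated from the rest, yields an equivalent state.

\begin{description}
\item[Breadth Lemma:] If some atomless event is live, then breadth and durability hold.
\end{description}
\Proof Let $\varphi\succ\varphi'$ lie in an atomless event $F$. By (F3) they are $\varepsilon$-fine for every $\varepsilon$, which gives durability.

By (a), there is $\delta\in(0,1/2)$ with the following property: if $A\subset F$ has weight below $2\delta$ in both states, then $F\wedge A^\perp$ is live. (Delete the components in $A$ and renormalise.) Partition $F$ into $A_1,\dots,A_n$, each of weight below $\delta$ in both states.

Suppose that no $A_1\vee A_j$ is live. Starting from any state in $F$, for $j=2,\dots,n$ in turn, replace its component in $A_1\vee A_j$ by a vector of the same norm in $A_1$. Each step yields an equivalent state. So every state in $F$ is equivalent to one in $A_1$, which is not live. This contradicts $\varphi\succ\varphi'$.

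Hence some $A_1\vee A_j$ is live, and so is its complement in $F$. Both are atomless, so the division can be repeated indefinitely. $\Box$

\medskip
From now on assume breadth. An event containing a live event is live, so we can fix a partition $F_1,F_2,\dots$ of $\mc H$ into live events. Put $G_n=F_1\vee\dots\vee F_n$ and $D=\bigcup_nS_{G_n}$, a dense subset of $S$. Call an event \emph{confined} if it lies in some $G_n$, and \emph{doubly live} if it contains two orthogonal live events.

\begin{description}
\item[Nullity Lemma:] Every $a\in(0,1)$ is effective.
\end{description}
\Proof Choose states $\varphi\succ\varphi'$ in $F_1$, $\chi\in F_2$ and $\chi'\in F_3$. For $a$ near $1$, part (a) gives $a\varphi+\bar a\chi\succ a\varphi'+\bar a\chi$, so $a$ is not idle and must be effective. If $a$ and $b$ are effective, then
\begin{equation}\label{eq:nest}
b(a\varphi+\bar a\chi)+\bar b\chi'\ \succ\ b(a\varphi'+\bar a\chi)+\bar b\chi'.
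\end{equation}
The two sides are $ab\,\varphi+\overline{ab}\,\xi$ and $ab\,\varphi'+\overline{ab}\,\xi$ for one state $\xi\in F_2\vee F_3$. So $ab$ is effective too. Every number in $(0,1)$ is a power of a number near $1$. $\Box$

\medskip
The next step uses the following result (Debreu 1960; Wakker 1989, ch.~III).
\begin{description}
\item[Debreu's theorem:] Let $X_1,\dots,X_n$, $n\ge3$, be connected separable topological spaces, with a continuous weak order on their product. Suppose that the order induced on any set of coordinates is independent of the values at which the others are fixed, and that the order induced on each single coordinate is nontrivial. Then the order is represented by a sum $\sum_iv_i(x_i)$ of continuous functions. Any two such sums are related by a positive affine transformation.
\end{description}
Given $n\ge3$ orthogonal live events $E_i$ and positive $a_i$ with $\sum a_i^2=1$, order $\prod_iS_{E_i}$ by comparing the states $\sum_ia_i\varphi_i$. The hypotheses of the theorem then hold. Spheres in a complex Hilbert space are connected, and the components in any proper subset of the $E_i$ add up to a vector of fixed norm, separated from the rest, to which (\ref{eq:sep}) applies.

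A \emph{scale} on a nonzero event $G$ is a continuous function $v$ representing $\succeq$ on $S_G$, with this property: for all orthogonal nonzero events $A,B\subset G$ and each $a\in(0,1)$, the function $v(a\varphi+\bar a\chi)$ on $S_A\times S_B$ is the sum of a function of $\varphi$ and a function of $\chi$. The restriction of a scale to a nonzero subevent is a scale.

\begin{description}
\item[Scale Lemma:] Each $G_n$ has a scale. Any two scales on a doubly live event are related by a positive affine transformation.
\end{description}
\Proof \emph{Existence.} Put $K=F_{n+1}$ and $L=F_{n+2}$. Apply Debreu's theorem to $S_{G_n}\times S_K\times S_L$ with equal amplitudes, obtaining $v+v_K+v_L$. By (\ref{eq:sep}), $v$ represents $\succeq$ on $S_{G_n}$.

Fix $A,B\subset G_n$ and $a$. If $A$ or $B$ is not live, then $v(a\varphi+\bar a\chi)$ depends on at most one argument, and there is nothing to prove. Otherwise apply the theorem to $S_A\times S_B\times S_K\times S_L$ with amplitudes $(a,\bar a,1,1)/\sqrt3$, obtaining $w_A+w_B+w_K+w_L$. This and $v(a\varphi+\bar a\chi)+v_K+v_L$ are two additive representations of one order on the three-factor product $(S_A\times S_B)\times S_K\times S_L$. By uniqueness, $v(a\varphi+\bar a\chi)$ is an affine function of $w_A(\varphi)+w_B(\chi)$.

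\emph{Uniqueness.} Write the event as $G=A\vee B$ with $A,B$ orthogonal and live, and let $v,v'$ be scales on it. Then $v'=h\circ v$, where $h$ is a strictly increasing bijection between intervals, and hence continuous.

For fixed $a$, write $v(a\varphi+\bar a\chi)=s(\varphi)+t(\chi)$. By (\ref{eq:sep}), the continuous functions $s$ and $t$ represent $\succeq$ on $S_A$ and $S_B$, so their ranges $I,J$ are nondegenerate intervals. Since $v'$ also decomposes as a sum,
\[
h(x+y)+h(x'+y')=h(x+y')+h(x'+y)\qquad(x,x'\in I;\ y,y'\in J).
\]
Any interior point $z$ of $I+J$ is a sum of interior points of $I$ and $J$. So $\delta\mapsto h(z+\delta)-h(z)$ is additive near $0$, and being continuous it is linear there. Thus $h$ is affine on the interval
\[
J_a=I+J=\{v(a\varphi+\bar a\chi):\varphi\in S_A,\ \chi\in S_B\}.
\]

Now fix $\varphi\succ\varphi'$ in $A$ and $\chi\in S_B$. The interval $J_a$ contains the distinct points $v(a\varphi+\bar a\chi)$ and $v(a\varphi'+\bar a\chi)$, which vary continuously with $a$. So $J_a$ and $J_{a'}$ overlap in a nondegenerate interval when $a'$ is near $a$. The affine function which agrees with $h$ on $J_a$ is therefore locally constant in $a$, hence constant. The states $a\varphi+\bar a\chi$, as all three arguments vary, are dense in $S_G$. So $h$ is affine throughout. $\Box$

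\medskip
By the lemma, scales on $G_2,G_3,\dots$ can be successively normalised so that each extends the last. This yields a function $v$ on $D$ which represents $\succeq$ and is a scale on every nonzero confined event.

\begin{description}
\item[Mixing Lemma:] The function $v$ is bounded. There is $p>0$ such that, after a constant is added to $v$,
\begin{equation}\label{eq:mix}
v(a\varphi+\bar a\chi)=a^pv(\varphi)+\bar a^pv(\chi)
\end{equation}
for all $a\in(0,1)$ and all separated $\varphi,\chi\in D$.
\end{description}
\Proof \emph{Step 1: the coefficient of a branch depends only on its amplitude.} Fix $a$. Let $G$ be confined and doubly live, and let $\chi\in D\cap G^\perp$. The function $w(\varphi)=v(a\varphi+\bar a\chi)$ is continuous and represents $\succeq$ on $S_G$. It is also a scale. For if $\varphi_1\in S_A$ and $\varphi_2\in S_B$, with $A,B\subset G$ orthogonal, then
\[
w(b\varphi_1+\bar b\varphi_2)=v(ab\,\varphi_1+\overline{ab}\,\xi),\qquad
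\xi=(a\bar b\varphi_2+\bar a\chi)/\overline{ab}.
\]
Here $\xi$ is independent of $\varphi_1$ and lies in the confined event $B\vee\supp\chi$, which is orthogonal to $A$. So the right side is a function of $\varphi_1$ plus a function of $\varphi_2$. By the Scale Lemma, $w=mv+\mbox{const}$ on $S_G$, with $m>0$.

The number $m$ does not depend on $\chi$. Any two choices lie in a common confined event orthogonal to $G$, so the corresponding functions $w$ differ by a constant. Nor does $m$ depend on $G$. Any two choices lie in some $G_N$, and taking $\chi\in F_{N+1}$ shows that both give the same coefficient as $G_N$. We may therefore write $m=m(a)$.

If $\varphi,\varphi',\chi\in S_{G_N}$, with $\varphi,\varphi'$ separated from $\chi$, take $G=\supp\varphi\vee\supp\varphi'\vee F_{N+1}\vee F_{N+2}$. This gives
\begin{equation}\label{eq:slope}
v(a\varphi+\bar a\chi)-v(a\varphi'+\bar a\chi)=m(a)\,[v(\varphi)-v(\varphi')].
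\end{equation}

\emph{Step 2: the coefficient is a power.} Fixing the states in (\ref{eq:slope}), with $\varphi\succ\varphi'$, shows that $m$ is continuous and that $m(a)\to0$ as $a\to0$. Evaluating the difference between the two sides of (\ref{eq:nest}) in two ways gives $m(ab)=m(a)m(b)$. Hence $m(a)=a^p$ with $p>0$.

\emph{Step 3: the remainder depends only on the amplitudes.} For separated $\varphi,\chi\in D$, consider
\begin{equation}\label{eq:rem}
c=v(a\varphi+\bar a\chi)-a^pv(\varphi)-\bar a^pv(\chi).
\end{equation}
By (\ref{eq:slope}), applied to $a$ and to $\bar a$, this is unchanged when either state is replaced by another member of $D$ separated from its partner. Given two separated pairs in $G_N$, choose states $\xi\in F_{N+1}$ and $\eta\in F_{N+2}$. Two such replacements turn either pair into $(\xi,\eta)$. So $c=c(a)$. Fixing the states in (\ref{eq:rem}) shows that $c$ is continuous and tends to $0$ at both ends of $(0,1)$. In particular $c$ is bounded.

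\emph{Step 4: $v$ is bounded.} Let $i\in\{1,2\}$. Since $v(S_{F_i})$ is a nondegenerate interval, there are states $\chi^+\succ\chi\succ\chi^-$ in $F_i$. For every state $\varphi\perp\chi$ we have $\|a\varphi+\bar a\chi-\chi\|\le\sqrt2\,a$. So there is one $a>0$ such that
\[
\chi^+\succ a\varphi+\bar a\chi\succ\chi^-\qquad\mbox{for all }\varphi\in D\cap F_i^\perp .
\]
By (\ref{eq:rem}), $v$ is bounded on $D\cap F_i^\perp$. Every state in $D$ lies in $F_1\subset F_2^\perp$, or lies in $F_1^\perp$, or is a superposition of two such states. As $c$ is bounded, (\ref{eq:rem}) now bounds $v$ on $D$.

\emph{Step 5: the remainder can be removed.} Suppose first that $p\neq2$, and put $\sigma(a)=a^p+\bar a^p$, which is never $1$. I use a product argument familiar from characterisations of entropy (see Leinster 2021). Take four pairwise separated states $\varphi_{ij}\in D$, and let $(a_1,a_2)=(a,\bar a)$ and $(b_1,b_2)=(b,\bar b)$. Evaluate $v(\sum a_ib_j\varphi_{ij})$ by grouping first on $i$ and then on $j$, and also in the opposite order. Comparison gives
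\[
c(a)+\sigma(a)c(b)=c(b)+\sigma(b)c(a).
\]
Hence $c=k(\sigma-1)$ for a constant $k$, and $v+k$ satisfies (\ref{eq:mix}).

Suppose instead that $p=2$. Take $2^n$ pairwise separated states in $D$, and combine them in pairs through $n$ rounds, always with amplitudes $a,\bar a$. By (\ref{eq:rem}), the value of the result is a weighted average of their values plus $nc(a)$. So $n|c(a)|\le2\sup|v|$ for every $n$, and $c=0$. $\Box$

\medskip
Define a \emph{valuation of degree $p>0$} to be a continuous function $f:\mc H\to\mathbb R$ such that
\[
f(\lambda x)=|\lambda|^pf(x)\quad(\lambda\in\mathbb C),\qquad
f(x+y)=f(x)+f(y)\quad(x,y\mbox{ separated}).
\]
Continuity at $0$ gives a bound $|f(x)|\le C\|x\|^p$. Continuity also extends additivity to convergent sums of pairwise separated vectors. So a valuation is precisely a continuous rule of the form (\ref{eq:intro}), with $u=f|_S$.

\begin{description}
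\item[Classification Theorem:] Suppose that:
\begin{enumerate}
\item[(i)] the problem satisfies two-way branching, preparation, and problem continuity at macrostates;
\item[(ii)] the solution satisfies ordering, state supervenience, diachronic consistency and solution continuity;
\item[(iii)] breadth holds. (If $\mc H$ is atomless, this says only that the agent has some strict preference.)
\end{enumerate}
Then there are $p>0$ and a valuation $f$ of degree $p$ such that
\begin{equation}\label{eq:rep}
U\succ^\psi V\quad\Longleftrightarrow\quad f(U\psi)>f(V\psi).
\end{equation}
The degree is unique. The valuation is unique up to a positive factor and, when $p=2$, the addition of a multiple of $\|x\|^2$.

Conversely, for any valuation, (\ref{eq:rep}) defines a solution satisfying (ii), with `null' read as `of weight zero'. Given breadth, this reading agrees with Wallace's in both models of section~\ref{s:axioms}.
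\end{description}
\Proof \emph{Construction.} On $\bigcup_nG_n$ put $f(x)=\|x\|^pv(x/\|x\|)$ and $f(0)=0$, with $v$ as in (\ref{eq:mix}). This function is homogeneous by part (b) of the Reduction Lemma, and additive on separated vectors by (\ref{eq:mix}). It satisfies $|f(x)|\le C\|x\|^p$ with $C=\sup|v|$, and is continuous on each $G_n$.

Write $P_n=\Pi_{G_n}$. For $x\in\mc H$ and $n>k$,
\[
|f(P_nx)-f(P_kx)|=|f((P_n-P_k)x)|\le C\|(1-P_k)x\|^p .
\]
So we may extend $f$ by $f(x)=\lim_nf(P_nx)$. The extension is homogeneous, and it is additive because $P_n$ preserves separation. It satisfies
\begin{equation}\label{eq:tail}
|f(x)-f(P_kx)|\le C\|(1-P_k)x\|^p .
\end{equation}
Since $f\circ P_k$ is continuous, $\limsup_{y\to x}|f(y)-f(x)|\le2C\|(1-P_k)x\|^p$ for every $k$. Hence $f$ is continuous.

\emph{Representation.} We know that $f$ represents $\succeq$ on $D$. Let $\varphi\succ\chi$ in $S$. The nonempty open sets $\{\xi:\varphi\succ\xi\}$ and $\{\xi:\xi\succ\chi\}$ cover the connected space $S$, so they meet, and their intersection meets $D$. Using this twice gives $\alpha,\beta\in D$ with $\varphi\succ\alpha\succ\beta\succ\chi$. Approximating $\varphi$ and $\chi$ from $D$ yields $f(\varphi)\ge f(\alpha)>f(\beta)\ge f(\chi)$.

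Conversely, let $f(\varphi)>f(\chi)$. Connectedness and density give $\alpha,\beta\in D$ with $f(\varphi)>f(\alpha)>f(\beta)>f(\chi)$. Approximating again yields $\varphi\succeq\alpha\succ\beta\succeq\chi$. The Reduction Lemma now gives (\ref{eq:rep}).

\emph{Uniqueness.} Another representing valuation $f'$, of degree $p'$, is a scale on each $G_n$. By the Scale Lemma and density, $f'=\kappa f+\tau$ on $S$, with $\kappa>0$. Then (\ref{eq:slope}) gives $p'=p$, and additivity gives $\tau(a^p+\bar a^p)=\tau$. So $\tau=0$ unless $p=2$.

\emph{Converse.} Ordering, state supervenience and solution continuity are immediate from (\ref{eq:rep}). In the situation of diachronic consistency,
\[
f(VU\psi)-f(V'U\psi)=\sum_{N\in\mc P}\,[f(Vx_N)-f(V'x_N)],
\]
and the terms of weight zero vanish. Both clauses follow.

Finally, work in either model, assume breadth, and let $x_N\neq0$. Choose $\varphi\succ\varphi'$ in $F_1$. The event $F_1^\perp$ contains infinitely many orthogonal nonzero events. So there are acts $V,V'$ which agree on the complement of $N$, map it into $F_1^\perp$, and take $x_N$ to $\|x_N\|\varphi$ and $\|x_N\|\varphi'$ respectively. Then $f(VU\psi)>f(V'U\psi)$, so $N$ is not null in Wallace's sense. $\Box$

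\begin{description}
\item[Exponent Lemma:] In the Classification Theorem, repeatability implies $p\ge2$, and durability implies $p\le2$.
\end{description}
\Proof In each case let $\Delta=f(\alpha)-f(\beta)>0$. Given repeatability, take states $\varphi_n\succeq\alpha$ and $\chi_n\preceq\beta$ in each of $N$ orthogonal events. Then
\[
2C\ \ge\ f\Big(N^{-1/2}\sum_n\varphi_n\Big)-f\Big(N^{-1/2}\sum_n\chi_n\Big)\ \ge\ N^{1-p/2}\Delta .
\]
This holds for every $N$, so $p\ge2$.

Now suppose that $p>2$. An $\varepsilon$-fine state $\varphi$, with weights $w_i<\varepsilon$, satisfies $|f(\varphi)|\le C\sum_iw_i^{p/2}\le C\varepsilon^{p/2-1}$. Durability would give $\Delta\le2C\varepsilon^{p/2-1}$ for every $\varepsilon>0$, which is impossible. $\Box$

\begin{description}
\item[Born Rule Theorem:] Suppose that:
\begin{enumerate}
\item[(i)] the problem satisfies two-way branching, preparation, and problem continuity at macrostates;
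\item[(ii)] the solution satisfies ordering, state supervenience, diachronic consistency and solution continuity;
\item[(iii)] repeatability holds;
\item[(iv)] durability holds. (This follows from (iii) if $\mc H$ is atomless.)
\end{enumerate}
Then there is a bounded continuous function $u$ on $S$, unique up to positive affine transformations, such that $U\succ^\psi V$ iff $u(U\psi)>u(V\psi)$ for states $\psi$, and such that for every state $\varphi$ and every partition $\{E_i\}$ of $\mc H$,
\begin{equation}\label{eq:born}
u(\varphi)=\sum_{i:\,\Pi_{E_i}\varphi\neq0}\|\Pi_{E_i}\varphi\|^2\;
u\!\left(\frac{\Pi_{E_i}\varphi}{\|\Pi_{E_i}\varphi\|}\right).
\end{equation}
\end{description}
\Proof Repeatability implies breadth, so the Classification Theorem applies, and $p=2$ by the Exponent Lemma. Take $u=f|_S$. Any other such $u$ extends to a valuation of degree $2$, which gives uniqueness. The remark in (iv) is the Breadth Lemma. $\Box$

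\medskip
The agent of this theorem may care about microstates. If she cares only about rewards, we recover Wallace's formula.

\begin{description}
\item[Reward Corollary:] Suppose in addition that $\mc R$ is a partition of $\mc H$ into rewards, and that two states are equivalent whenever each lies in a macrostate and the two macrostates lie in the same reward. Then the agent maximises $\sum_{r\in\mc R}\|\Pi_rU\psi\|^2u(r)$ for a bounded function $u$ on $\mc R$. In particular she satisfies branching indifference.
\end{description}
\Proof Partition each reward into macrostates and apply (\ref{eq:born}). $\Box$

\medskip
Wallace's hypotheses imply these, without any use of irreversibility, for an agent who prefers some reward $r$ to another reward $s$. The Availability Lemma gives (i). Branching indifference and preparation make all the states in a reward equivalent. His branching availability puts infinitely many orthogonal macrostates $M_n$ in $r$ and $N_n$ in $s$. The events $M_n\vee N_n$ then witness repeatability, and equal superpositions over many $M_n$, or many $N_n$, witness durability.

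There is also an exact criterion for $p=2$. Say that the agent \emph{tolerates a split} of a state $\varphi$ if there are separated states $\varphi_1,\varphi_2$ and some $a\in(0,1)$ with $\varphi_1\sim\varphi_2\sim\varphi\sim a\varphi_1+\bar a\varphi_2$.

\begin{description}
\item[Two-Instance Corollary:] In the Classification Theorem, $p=2$ iff the agent tolerates a split of each of two inequivalent states.
\end{description}
\Proof A tolerated split gives $(a^p+\bar a^p-1)f(\varphi)=0$. If $p\neq2$, both states would have value $0$ and so be equivalent.

Conversely, let $p=2$. Choose $t_i$ in the interior of the interval $f(S_{F_i})$ for $i=1,2,3$, relabelling so that $t_1\le t_2\le t_3$. Both $f(S_{F_2})$ and $f(S_{F_1\vee F_3})$ are intervals containing a neighbourhood of $t_2$. Every value in that neighbourhood is thus taken by two separated states, and hence by their superpositions. $\Box$

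\medskip
Lastly, in two standard settings the solutions can be listed outright.

\begin{description}
\item[Explicit-Form Corollary:] \mbox{}
\begin{enumerate}
\item[(a)] Let the macrostates be infinitely many atoms $M_1,M_2,\dots$. The valuations of degree $p$ which are constant on each $S_{M_i}$ (that is, which satisfy macrostate indifference) are exactly
\[
f(x)=\sum_iu_i\|\Pi_{M_i}x\|^p,
\]
with $(u_i)\in\ell^\infty$ if $p\ge2$ and $(u_i)\in\ell^{2/(2-p)}$ if $p<2$.
\item[(b)] Let $\mc H=L^2[0,1]$, with events given by measurable sets. The nonzero valuations are exactly $f(x)=\int g\,|x|^p$, with $0<p\le2$ and $0\neq g\in L^{2/(2-p)}$ (read as $L^\infty$ when $p=2$).
\end{enumerate}
\end{description}
\Proof (a) The formula follows from additivity, and $|u_i|\le C$. Let $p<2$. Applying the bound on $f$ separately to the indices with $u_i>0$ and with $u_i<0$ gives $\sum|u_i|t_i\le2C$ for all $t_i\ge0$ with $\sum t_i^{2/p}\le1$. By duality, $(u_i)\in\ell^{2/(2-p)}$. Conversely, the stated conditions give $|f(x)|\le C\|x\|^p$ for some $C$, by H\"older's inequality when $p<2$. Continuity then follows as it did from (\ref{eq:tail}).

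(b) Every state is $\varepsilon$-fine for all $\varepsilon$, so the estimate in the Exponent Lemma makes $f$ vanish if $p>2$. For $p\le2$, the set function $A\mapsto f(1_A)$ is a finite signed measure vanishing on Lebesgue-null sets, so it has a density $g$. The formula holds for simple functions, and the same duality argument gives $g\in L^{2/(2-p)}$. For any such $g$ the integral is continuous on $L^2$, since $x\mapsto|x|^p$ is continuous from $L^2$ to $L^{2/p}$. This proves both inclusions. $\Box$

\section{The rival strategies}\label{s:rivals}

The first two strategies below obey all four rationality axioms, and show that neither durability nor repeatability can be omitted. The last two show what diachronic consistency and continuity contribute. Except for the second, they are set in the irreversible model, with at least two rewards of different utility, each containing infinitely many macrostates.

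\subsection*{The fourth-power rule}
\begin{description}
\item[Description:] Maximise $\sum_i\|\Pi_{M_i}U\psi\|^4u_i$, where $u_i$ is the (bounded) utility of the reward containing $M_i$. Do not normalise.
\item[Rationale:] The agent finds both good and bad fortune diluted by division. An even split halves the value of any reward. Background branching which divides every branch in the same proportions multiplies all values by one factor, and so leaves her ranking intact.
\item[Where it fails:] Only at durability. It satisfies repeatability and all five of Wallace's other rationality axioms, so branching indifference is independent of them. She even tolerates splits of a reward with utility zero, which is why one instance would not suffice in the Two-Instance Corollary. But as branching becomes finer, the value of every outcome, however good or bad, tends to zero.
\end{description}

\subsection*{The volume rule}
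\begin{description}
\item[Description:] In the unrestricted model on $L^2[0,1]$, maximise $\int g\,|U\psi|$ for a fixed bounded $g\neq0$.
\item[Rationale:] The agent cares about the volume of configuration space that an outcome occupies, as well as about its weight.
\item[Where it fails:] Only at repeatability. Durability is automatic here. But along any infinite sequence of orthogonal events the volumes tend to zero, and so does everything she has at stake in them.
\end{description}

\subsection*{Normalised power rules}
\begin{description}
\item[Description:] Maximise expected utility with probabilities proportional to $\|\Pi_{M_i}U\psi\|^p$, where $p\neq2$. Branch counting is the case $p=0$.
\item[Rationale:] These are the obvious ways to have probabilities other than Born's.
\item[Where they fail:] At diachronic consistency. An even bet between utilities $1$ and $0$ is worth $1/2$. If the winner splits her branch evenly, which she is indifferent to doing, the bet becomes worth $t/(1+t)$ with $t=2^{1-p/2}\neq1$. For $p>2$ the rule meets every other hypothesis of the Born Rule Theorem.
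\end{description}

\subsection*{The entropy rule}
\begin{description}
\item[Description:] On states with finitely many branches, maximise Born expected utility plus a nonzero multiple of the Shannon entropy of the weights.
\item[Rationale:] This is the Everettian version of the classical utility of gambling. The chain rule for entropy makes it diachronically consistent.
\item[Where it fails:] At continuity. Dividing a branch of weight $w$ into $N$ equal parts adds $w\log N$ to the entropy. An arbitrarily small perturbation of the state can therefore reverse a strict preference.
\end{description}

\section{Conclusion}

Wallace's proof reaches the Born rule by telling the agent which differences to ignore, and then exploiting the symmetries that result. The proof given here prescribes no such indifference. Given the richness axioms and breadth, the four remaining rationality axioms already fix the form of her preferences, leaving only her utilities and one exponent to be chosen.

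A critic who accepts that much may still reject branching indifference, but we now know what the alternatives are. If the exponent is below $2$, the agent's stakes dwindle to nothing along every infinite sequence of orthogonal events. If it is above $2$, sufficiently fine branching erases every difference in value that she recognises. An agent of whom neither is true maximises expected utility with the Born weights.

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Adlam, E. and J.~A. Barandes (2026). Against many worlds. arXiv:2607.17086.
\item Albert, D. (2010). Probability in the Everett picture. In S.~Saunders, J.~Barrett, A.~Kent and D.~Wallace (Eds.), \emph{Many Worlds? Everett, Quantum Theory, and Reality}. Oxford University Press.
\item Ara\'ujo, M. (2019). Probability in two deterministic universes. \emph{Foundations of Physics} 49. arXiv:1805.01753.
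\item Debreu, G. (1960). Topological methods in cardinal utility theory. In K.~J. Arrow, S.~Karlin and P.~Suppes (Eds.), \emph{Mathematical Methods in the Social Sciences, 1959}, 16--26. Stanford University Press.
\item Deutsch, D. (1999). Quantum theory of probability and decisions. \emph{Proceedings of the Royal Society of London} A455, 3129--3137.
\item Dizadji-Bahmani, F. (2015). The probability problem in Everettian quantum mechanics persists. \emph{British Journal for the Philosophy of Science} 66, 257--283.
\item Everett, H. (1957). ``Relative state'' formulation of quantum mechanics. \emph{Reviews of Modern Physics} 29, 454--462.
\item Jansson, L. (2016). Everettian quantum mechanics and physical probability: against the principle of ``State Supervenience''. \emph{Studies in History and Philosophy of Modern Physics} 53, 45--53.
\item Kent, A. (2010). One world versus many. In \emph{Many Worlds? Everett, Quantum Theory, and Reality}. Oxford University Press.
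\item Leinster, T. (2021). \emph{Entropy and Diversity: The Axiomatic Approach}. Cambridge University Press.
\item Lela, M. (2026). The Born rule as the unique refinement-stable induced weight on robust record sectors. arXiv:2603.24619.
\item Luce, R.~D., C.~T. Ng, A.~A.~J. Marley and J.~Acz\'el (2008). Utility of gambling II. \emph{Economic Theory} 36, 165--187.
\item Mandolesi, A.~L.~G. (2018). Analysis of Wallace's proof of the Born rule in Everettian quantum mechanics: formal aspects. \emph{Foundations of Physics} 48. arXiv:1504.05259.
\item Mandolesi, A.~L.~G. (2019). Analysis of Wallace's proof of the Born rule in Everettian quantum mechanics II: concepts and axioms. \emph{Foundations of Physics} 49. arXiv:1803.08762.
\item Meginniss, J.~R. (1976). A new class of symmetric utility rules for gambles, subjective marginal probability functions, and a generalized Bayes rule. \emph{Proceedings of the American Statistical Association, Business and Economic Statistics Section}, 471--476.
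\item Rommeswinkel, H. (2019). Procedural mixture sets. Working paper.
\item Savage, L.~J. (1972). \emph{The Foundations of Statistics} (2nd ed.). Dover.
\item Wakker, P.~P. (1989). \emph{Additive Representations of Preferences}. Kluwer.
\item Wallace, D. (2009). A formal proof of the Born rule from decision-theoretic assumptions. arXiv:0906.2718.
\item Wallace, D. (2012). \emph{The Emergent Multiverse}. Oxford University Press.
\item Zhang, J. (2026). Summing to uncertainty: on the necessity of additivity in deriving the Born rule. arXiv:2603.06211.
\end{list}

\end{document}
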